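\documentclass[11pt,a4paper]{article}
\usepackage[american]{babel}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Sharp convergence rates for discrete period matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
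We compare the period matrix of a compact polyhedral surface with the discrete period matrix of an arbitrary bipartite quadrangulation. To each quadrilateral we assign its longest edge length divided by the sine of the angle between its diagonals. If these numbers are at most $\eps$ and the largest cone angle is $2\pi/\gamma$, then the two matrices differ by $O(\eps^{2\gamma})$. No bound on any angle is assumed. Grading the quadrangulation at the singularities gives the order $\eps^2$. Both orders are optimal on every surface that has a singularity. For mere convergence it suffices that the edge lengths tend to zero and the above numbers tend to zero in the quadratic mean, whereas a small quadratic mean does not suffice. We also estimate the blocks of the complete discrete period matrix and show that they can converge more slowly than previously stated.
\end{abstract}

\raggedbottom
\setlength{\parindent}{0pt}
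\setlength{\parskip}{1ex}

\section{Introduction}

The linear theory of discrete holomorphic functions began on the square lattice and was carried to rhombic lattices by Duffin \cite{Du68}. Mercat \cite{Me01,Me02} formulated it on surfaces and introduced discrete period matrices, and Bobenko and G\"unther \cite{BG17} developed it for decompositions into general quadrilaterals. Discrete period matrices are used to compute period matrices of polyhedral surfaces and to approximate the algebraic curves behind translation surfaces \cite{BMS11,CFM23}. One therefore wants to know for which meshes they converge, and how fast.

Let $\Sigma$ be a polyhedral surface with period matrix $\Pi_\Sigma$ and largest cone angle $2\pi/\gamma_\Sigma>2\pi$. Bobenko and Skopenkov \cite{BS16} proved convergence for triangulations whose angles are bounded from below. In terms of the maximal edge length $h$, their error bound has the order
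\begin{equation}\label{eq:old}
h\quad(\gamma_\Sigma>1/2),\qquad h|\log h|\quad(\gamma_\Sigma=1/2),\qquad h^{2\gamma_\Sigma}\quad(\gamma_\Sigma<1/2).
\end{equation}
Bobenko and B\"ucking \cite{BB21} reached the order $h$ on all surfaces by adapting the triangulation to the singularities. The work closest to ours is that of G\"unther \cite{G23}. He treats $\phi$-regular quadrangulations, in which all interior angles and all angles between diagonals are at least $\phi$. His main theorem \cite[Theorem~4.3]{G23} states the order \eqref{eq:old}, and the order $h$ for adapted meshes, both for the discrete period matrix $\Pi$ and for four combinations of the blocks of the complete discrete period matrix. In planar domains and for orthogonal diagonals, Gurel-Gurevich, Jerison, and Nachmias \cite{GJN20} removed the regularity assumptions from Skopenkov's convergence theorem for the Dirichlet problem \cite{Sk13}; see also \cite{BP24}. Conical singularities are an obstacle to doing the same on surfaces, because the discrete energy of a sampled harmonic function can blow up there \cite{BS16,G23}.

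In this paper we remove both angle conditions and determine the exact order of convergence of $\Pi$. For a quadrilateral $Q$ with longest edge length $h_Q$ and angle $\varphi_Q$ between its diagonals, put $\eps_Q=h_Q/\sin\varphi_Q$. Theorem~\ref{th:main} gives
\[
\|\Pi-\Pi_\Sigma\|\le C\,\big(\max_Q\eps_Q\big)^{2\gamma_\Sigma}
\]
whenever the maximum is small, with $C$ depending on $\Sigma$ alone. Even for $\phi$-regular meshes this is better than \eqref{eq:old} if $\gamma_\Sigma\ge1/2$. On the adapted meshes of \cite{G23} the error is always $o(h)$, and it is $O(h^2|\log h|)$ for translation surfaces. A stronger grading gives second order on every surface. All these orders are attained (Theorem~\ref{th:sharp}). Moreover, $\Pi\to\Pi_\Sigma$ as soon as $h\to0$ and $\sum_Q\eps_Q^2\area(Q)\to0$ (Theorem~\ref{th:mean}), and convergence can fail if this sum merely stays below a given positive number (Theorem~\ref{th:divergence}). For Delaunay triangulations, the improved orders also hold for the period matrix of Bobenko and Skopenkov (Corollary~\ref{cor:delaunay}).

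The blocks behave differently. For orthogonal diagonals we prove the order \eqref{eq:old} without any regularity assumption. If the angles between diagonals are only bounded from below, we obtain the order $h^{\gamma_\Sigma}$. This is less than what is stated in \cite{G23}, but Theorem~\ref{th:blocks} shows that the exponent $\gamma_\Sigma$ cannot be raised in general, even for $\phi$-regular meshes. So the rate stated there for the blocks does not hold, although their convergence is not in question. The discrepancy has two sources: the last step in the proof of \cite[Theorem~3.19]{G23} bounds the square root of the rate by the rate itself, and \cite[Lemma~4.1]{G23} loses another square root. We use none of the estimates of \cite{G23}.

As in \cite{G23}, we regard discrete functions as nonconforming finite elements; on quadrilaterals these are the elements of Park and Sheen \cite{PS03}. We make the holomorphic differentials vanish near the singularities before sampling them, which avoids the blow-up mentioned above. The Riemann bilinear identity then allows us to test consistency against smooth differentials only. For these, the four edges of a quadrilateral produce a cancellation that is independent of its shape. The number $\eps_Q$ plays the role that the circumradius has for triangles in the work of Kobayashi and Tsuchiya \cite{KT14}. Our graded triangulations are those of Raugel \cite{Ra78}. That degenerate elements can force a discrete solution to be affine along a line is known for triangles from Babu\v ska and Aziz \cite{BA76}, Oswald \cite{Os15}, and Ku\v cera \cite{Ku16}.

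Chapter~\ref{sec:basic} collects the facts on discrete Riemann surfaces that we need. Chapter~\ref{sec:approx} contains the local estimates, from which Chapter~\ref{sec:conv} derives the convergence theorems. The lower bounds and counterexamples follow in Chapter~\ref{sec:sharp}, and Chapter~\ref{sec:conclusion} lists what remains open.

\section{Discrete differentials and period matrices}\label{sec:basic}

We fix the continuous objects in Section~\ref{sec:smooth} and recall their discrete counterparts in Section~\ref{sec:discrete}. Throughout, $C$ and $c$ are positive constants that may change from line to line. Unless we say otherwise, they depend only on $\Sigma$, its homology basis, and the grading exponents introduced in Section~\ref{sec:mesh}. We write $x\asymp y$ if $cy\le x\le Cy$. Matrices carry the Frobenius norm.

\subsection{Polyhedral surfaces}\label{sec:smooth}

Let $\Sigma$ be a closed oriented polyhedral surface of genus $g\ge1$, and let $S$ be its set of conical singularities. The angle at $O\in S$ is $2\pi/\gamma_O\ne2\pi$, and $r_O$ denotes the distance to $O$. On a flat torus all the errors studied below vanish, so we assume $S\neq\emptyset$. By the Gauss--Bonnet theorem, $\gamma_\Sigma:=\min_O\gamma_O<1$.

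In an isometric chart $z$, a complex one-form is written $\alpha=p\,dz+q\,d\bar z=\alpha^{1,0}+\alpha^{0,1}$. We put $|\alpha|^2=2|p|^2+2|q|^2$ and $\|\alpha\|^2=\int_\Sigma|\alpha|^2$. Then
\begin{equation}\label{eq:types}
\Big|\int_\Sigma\alpha\wedge\beta\Big|\le\int_\Sigma|\alpha||\beta|,\qquad i\int_\Sigma\alpha\wedge\bar\alpha=\|\alpha^{1,0}\|^2-\|\alpha^{0,1}\|^2 .
\end{equation}
Fix a canonical homology basis $a_j,b_j$, and denote the periods of a closed form by $A_j,B_j$. Closed square-integrable forms satisfy Riemann's bilinear identity
\begin{equation}\label{eq:RBI}
\int_\Sigma\alpha\wedge\beta=\sum_j\big(A_j(\alpha)B_j(\beta)-B_j(\alpha)A_j(\beta)\big).
\end{equation}
Let $\Omega_k$ be the holomorphic differential with $A_j(\Omega_k)=\delta_{jk}$, so that $(\Pi_\Sigma)_{jk}=B_j(\Omega_k)$.

Near $O\in S$ we use the flat coordinate $z=r_Oe^{i\psi}$. The primitive $F_{k,O}$ of $\Omega_k$ that vanishes at $O$ is a holomorphic function of $z^{\gamma_O}$. Hence its derivatives with respect to $z$ satisfy
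\begin{equation}\label{eq:upper}
|F_{k,O}^{(j)}|\le Cr_O^{\gamma_O-j},\qquad 0\le j\le3 .
\end{equation}
The holomorphic differentials have no common zero. So for each $O$ there is a $k$ for which the coefficient of $z^{\gamma_O}$ in $F_{k,O}$ is nonzero. As $\gamma_O\ne1$, for this $k$ we have
\begin{equation}\label{eq:lower}
|F''_{k,O}|\ge c\,r_O^{\gamma_O-2}\quad\text{near }O.
\end{equation}

\subsection{Discretizations and their periods}\label{sec:discrete}

A \emph{discretization} $\Lambda$ is a decomposition of $\Sigma$ into flat embedded quadrilaterals, not necessarily convex, whose edge graph is bipartite and whose vertex set contains $S$. The vertices of a face $Q$ are $b_-,w_-,b_+,w_+$ in counterclockwise order, with $b_\pm$ black and $w_\pm$ white. In an isometric chart, the diagonals are $d_B=b_+-b_-$ and $d_W=w_+-w_-$. If $\varphi_Q$ is the angle between them, then
\[
2\area(Q)=|d_B||d_W|\sin\varphi_Q .
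\]
We put $\rho_Q=-id_W/d_B$. The discretization is \emph{orthodiagonal} if all $\varphi_Q$ equal $\pi/2$. It is \emph{$\phi$-regular} if all $\varphi_Q$ lie in $[\phi,\pi-\phi]$ and all interior angles are at least $\phi$.

\begin{definition}
A \emph{discrete differential} $\omega$ is a one-form that is constant on each face. Equivalently, it is given by the values $\omega(d_B)$ and $\omega(d_W)$ on all faces. It is \emph{discrete closed} if its values sum to zero along the cycle of diagonals surrounding each vertex. It is \emph{discrete holomorphic} if in addition $\omega^{0,1}=0$.
\end{definition}

These are the differentials of type $\Diamond$ of \cite{BG17,G23}. Summing a discrete closed differential along cycles of black diagonals gives its black periods $A_j^B,B_j^B$. The white periods $A_j^W,B_j^W$ are defined in the same way. We quote the following facts from \cite[Section~3.1]{BS16} and \cite{BG17}; see also \cite[Chapter~2]{G23}.

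First, discrete closed differentials $\omega,\omega'$ satisfy
\begin{equation}\label{eq:DRBI}
\sum_Q\omega(d_B)\,\omega'(d_W)=\sum_j\big(A_j^B(\omega)B_j^W(\omega')-B_j^B(\omega)A_j^W(\omega')\big).
\end{equation}
Since $2\int_Q\omega\wedge\omega'=\omega(d_B)\omega'(d_W)-\omega(d_W)\omega'(d_B)$, it follows, with primes marking the periods of $\omega'$, that
\begin{equation}\label{eq:DRBI2}
\int_\Sigma\omega\wedge\omega'=\frac12\sum_j\big(A_j^BB_j'^W-B_j^BA_j'^W+A_j^WB_j'^B-B_j^WA_j'^B\big).
\end{equation}
Second, there is exactly one discrete holomorphic differential with prescribed black and white $a$-periods. For colors $X,Y\in\{B,W\}$, let $\Pi^{X,Y}_{jk}$ be the period $B_j^X$ of the one with $A_k^Y=1$ and all other $a$-periods zero. Third, the \emph{complete discrete period matrix}
\[
\tilde\Pi=\begin{pmatrix}\Pi^{B,W}&\Pi^{B,B}\\ \Pi^{W,W}&\Pi^{W,B}\end{pmatrix}
\]
is symmetric.

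Let $\omega_k$ be the discrete holomorphic differential with $A_j^B=A_j^W=\delta_{jk}$. Its black and white $b$-periods form the $k$-th columns of
\[
\Pi^B:=\Pi^{B,W}+\Pi^{B,B}\qquad\text{and}\qquad\Pi^W:=\Pi^{W,B}+\Pi^{W,W}.
\]
The \emph{discrete period matrix} is $\Pi=(\Pi^B+\Pi^W)/2$. We combine the four quantities considered in \cite[Theorem~4.3]{G23} into the \emph{block error}
\[
D(\Lambda):=\|\Pi^{B,W}-\Pi^{W,B}\|+\|\Pi^{B,B}-\Pi^{W,W}\|+\|\Pi^B-\Pi_\Sigma\|+\|\Pi^W-\Pi_\Sigma\| .
\]
The first two matrices are the symmetric and the antisymmetric part of $\Pi^B-\Pi^W$. Thus
\begin{equation}\label{eq:blockerror}
D(\Lambda)\le2\|\Pi-\Pi_\Sigma\|+3\|\Pi^B-\Pi^W\| .
\end{equation}

\begin{lemma}\label{lem:half}
Let $\xi$ be a closed square-integrable form or a discrete closed differential. If all its $a$-periods vanish, then $\|\xi\|^2=2\|\xi^{0,1}\|^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:RBI} or \eqref{eq:DRBI2}, $\int\xi\wedge\bar\xi=0$. Now apply \eqref{eq:types}.
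\end{proof}

\section{Approximation of closed differentials}\label{sec:approx}

The aim of this chapter is to construct discrete closed differentials that have the periods of $\Omega_k$ and are close to $\Omega_k$. Section~\ref{sec:mesh} introduces the mesh parameters. Sections~\ref{sec:apperr} and~\ref{sec:conserr} estimate the error made by sampling a smooth form, first in norm and then against another smooth form. Section~\ref{sec:cut} deals with the singularities.

\subsection{Mesh parameters}\label{sec:mesh}

Let $h_Q$ be the longest edge length of $Q$ and $h=\max_Qh_Q$. The diameter of $Q$ is at most $2h_Q$. Let $r_O(Q)$ be the distance from $O$ to $Q$, and put
\[
\eps_Q:=\frac{h_Q}{\sin\varphi_Q},\qquad \bar\eps:=\Big(\sum_Q\eps_Q^2\area(Q)\Big)^{1/2}.
\]

\begin{definition}
Fix exponents $\nu=(\nu_O)_{O\in S}$ in $(0,1]$ and put $\vartheta:=\min_O\gamma_O/\nu_O$. We call $\Lambda$ \emph{$(\eps,\nu)$-graded} if
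\[
\eps_Q\le\eps\max\{r_O(Q),\eps^{1/\nu_O}\}^{1-\nu_O}\qquad\text{for all faces $Q$ and all }O\in S.
\]
\end{definition}

Every discretization is graded with $\nu\equiv1$ and $\eps=\max_Q\eps_Q$, and then $\vartheta=\gamma_\Sigma$. Our rates are expressed through
\[
\lambda_t(x):=\begin{cases}x^t&\text{if }t<1,\\ x|\log x|&\text{if }t=1,\\ x&\text{if }t>1.\end{cases}
\]
In this notation, \eqref{eq:old} is $\lambda_{2\gamma_\Sigma}(h)$.

Following \cite{BB21,G23}, $\Lambda$ is \emph{$h$-adapted} if for each $O$ with $\gamma_O\le1/2$, the chart $z^{\gamma_O}$ maps the two ends of every edge in a fixed disk around $O$ to points at distance at most $h$.

\begin{lemma}\label{lem:adapted}
Let $\Lambda$ be $h$-adapted with $h$ small and all $\varphi_Q\in[\phi,\pi-\phi]$. Put $\nu_O=\gamma_O$ if $\gamma_O\le1/2$, and $\nu_O=1$ otherwise. Then $\Lambda$ is $(Ch/\sin\phi,\nu)$-graded, and $\vartheta>1/2$.
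\end{lemma}

\begin{proof}
Only faces inside the disk around some $O$ with $\gamma:=\gamma_O\le1/2$ need attention. In such a cone the edges are shortest paths. The derivative of the inverse chart has modulus $r_O^{1-\gamma}/\gamma$, so $h_Q\le\gamma^{-1}h\,(r_O(Q)+2h_Q)^{1-\gamma}$. This gives $h_Q\le Ch\,r_O(Q)^{1-\gamma}$ if $h_Q\le r_O(Q)$, and $h_Q\le(Ch)^{1/\gamma}$ otherwise.
\end{proof}

\subsection{The approximation error}\label{sec:apperr}

Let $Q^*$ be the closed $2h_Q$-neighborhood of $Q$ in $\Sigma$. We call a smooth closed one-form $\alpha$ \emph{admissible} if for every face $Q$ either $\alpha=0$ on $Q^*$ or $Q^*\cap S=\emptyset$. For such a form we put
\[
M_Q(\alpha):=\sup_{Q^*}|\nabla\alpha|,\qquad[\alpha]^2:=\sum_Q\eps_Q^2M_Q(\alpha)^2\area(Q),
\]
where $|\nabla\alpha|$ is the norm of $\nabla\alpha$ as a bilinear form.

If $Q^*\cap S=\emptyset$, the exponential map at a point of $Q$ extends the inverse chart of $Q$ to a local isometry from the planar convex hull of $Q$ into $Q^*$. So in both cases, $\alpha=dU$ on $Q$ for a function $U$ on the convex hull with $|D^2U|\le M_Q(\alpha)$.

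Define the discrete differential $I\alpha$ by
\[
I\alpha(d_B)=U(b_+)-U(b_-),\qquad I\alpha(d_W)=U(w_+)-U(w_-).
\]
These values are integrals of $\alpha$ along paths in $Q$. Hence $I\alpha$ is discrete closed, and both its black and its white periods are the periods of $\alpha$.

\begin{lemma}\label{lem:approx}
Let $\alpha$ be admissible. At every point of $Q$ and for every vector $v$,
\[
|(I\alpha-\alpha)(v)|\le4\eps_QM_Q(\alpha)|v| .
\]
In particular, $\|I\alpha-\alpha\|\le6[\alpha]$.
\end{lemma}

\begin{proof}
Sampling reproduces constant forms, so we may assume that $dU$ vanishes at the given point. Then $|dU(v)|\le2h_QM_Q(\alpha)|v|$ on the convex hull. Hence $|I\alpha(d)|\le2h_QM_Q(\alpha)|d|$ for both diagonals $d$. A unit vector is a combination of $d_B/|d_B|$ and $d_W/|d_W|$ with real coefficients of modulus at most $1/\sin\varphi_Q$.
\end{proof}

\subsection{The consistency error}\label{sec:conserr}

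Tested against a smooth closed form, the sampling error is of second order. The constant does not depend on the shapes of the faces.

\begin{proposition}\label{prop:cons}
If $\alpha$ and $\beta$ are admissible, then
\[
\Big|\int_\Sigma(I\alpha-\alpha)\wedge\beta\Big|\le\frac43\,[\alpha]\,[\beta].
\]
\end{proposition}

\begin{proof}
On a face $Q$ write $\alpha=dU$, $\beta=dV$, and $I\alpha=d\ell$ with $\ell$ affine. The function $\ell-U$ takes one value at $b_\pm$ and one value at $w_\pm$. Choose the additive constant in $\ell$ so that these values are $\kappa$ and $-\kappa$. Integrating the estimate of Lemma~\ref{lem:approx} along an edge gives
\[
|\kappa|\le2h_Q\eps_QM_Q(\alpha).
\]
Let $\hat U$ and $\sigma$ be the functions on $\partial Q$ that are affine on each edge, with $\hat U=U$ at the vertices, $\sigma(b_\pm)=1$, and $\sigma(w_\pm)=-1$. Then $\ell=\hat U+\kappa\sigma$ on $\partial Q$. By Stokes' theorem,
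\[
\int_Q(I\alpha-\alpha)\wedge\beta=\oint_{\partial Q}(\hat U-U)\,\beta+\kappa\oint_{\partial Q}\sigma\,dV .
\]
On an edge, $\hat U-U$ depends only on the restriction of $\alpha$ to that edge. So the first term on the right cancels in the sum over all faces.

In the second term we integrate by parts. With $V_t(b,w):=V((1-t)b+tw)$, we obtain
\[
\oint_{\partial Q}\sigma\,dV=2\int_0^1\big(V_t(b_+,w_+)-V_t(b_+,w_-)-V_t(b_-,w_+)+V_t(b_-,w_-)\big)\,dt .
\]
The integrand is the mixed second difference of $V$ over a parallelogram with sides $(1-t)d_B$ and $td_W$. This parallelogram lies in the convex hull of $Q$. Therefore
\[
\Big|\kappa\oint_{\partial Q}\sigma\,dV\Big|\le\frac{|\kappa|}3|d_B||d_W|M_Q(\beta)\le\frac43\,\eps_Q^2M_Q(\alpha)M_Q(\beta)\area(Q).
\]
Summation and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

\subsection{Truncation at the singularities}\label{sec:cut}

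Fix a smooth function $\chi$ with $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$. For small radii $\delta_O>0$, put
\begin{equation}\label{eq:alpha}
\alpha_k:=\Omega_k-\sum_{O\in S}d\big(\chi(r_O/\delta_O)F_{k,O}\big).
\end{equation}
This closed form has the periods of $\Omega_k$ and vanishes wherever $r_O\le2\delta_O$ for some $O$. By \eqref{eq:upper},
\begin{equation}\label{eq:alphabounds}
|\alpha_k-\Omega_k|\le C\sum_Or_O^{\gamma_O-1}\mathbf 1_{\{r_O\le3\delta_O\}},\qquad|\nabla\alpha_k|\le C\sum_Or_O^{\gamma_O-2}.
\end{equation}

\begin{lemma}\label{lem:dichotomy}
Suppose that $8h_Q\le\max\{r_O(Q),\delta_O\}$ for all $Q$ and $O$. Then for each face $Q$, either $\alpha_k=0$ on $Q^*$, or for all $O$ we have $r_O(Q)\ge\delta_O$ and $\frac34r_O(Q)\le r_O\le\frac32r_O(Q)$ on $Q^*$. In particular, $\alpha_k$ is admissible.
\end{lemma}

\begin{proof}
On $Q^*$ we have $r_O(Q)-2h_Q\le r_O\le r_O(Q)+4h_Q$. If $r_O(Q)<\delta_O$ for some $O$, this gives $r_O<2\delta_O$ on $Q^*$. Otherwise $8h_Q\le r_O(Q)$ for all $O$.
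\end{proof}

For graded discretizations, all local errors are dominated by the function
\[
\fm:=\sum_{O\in S}r_O^{\gamma_O-1}\min\{1,\eps r_O^{-\nu_O}\}.
\]

\begin{lemma}\label{lem:majorant}
Let $\Lambda$ be $(\eps,\nu)$-graded with $\eps\le c$, and take $\delta_O=(8\eps)^{1/\nu_O}$. Then $\alpha_k$ is admissible, $|\alpha_k-\Omega_k|\le C\fm$ on $\Sigma$, and $\eps_QM_Q(\alpha_k)\le C\fm$ on $Q^*$. Furthermore,
\[
\int_\Sigma\fm^2\le C\lambda_\vartheta(\eps^2),\qquad\int_\Sigma|\Omega_j|\,\fm\le C\lambda_{2\vartheta}(\eps).
\]
\end{lemma}

\begin{proof}
We have $8h_Q\le\delta_O^{\nu_O}\max\{r_O(Q),\delta_O\}^{1-\nu_O}\le\max\{r_O(Q),\delta_O\}$, so Lemma~\ref{lem:dichotomy} applies. The bound on $\alpha_k-\Omega_k$ follows from \eqref{eq:alphabounds}, because $\eps r_O^{-\nu_O}\ge1/24$ for $r_O\le3\delta_O$. If $M_Q(\alpha_k)\ne0$, then on $Q^*$ we have $\eps_Q\le C\eps r_O^{1-\nu_O}$ and $\eps r_O^{-\nu_O}\le1$ for every $O$. With \eqref{eq:alphabounds} this gives $\eps_QM_Q(\alpha_k)\le C\fm$.

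In polar coordinates, the two integrals are bounded by constant multiples of
\[
\sum_O\Big(\delta_O^{2\gamma_O}+\eps^2\int_{\delta_O}^1r^{2\gamma_O-2\nu_O-1}dr\Big)\quad\text{and}\quad\sum_O\Big(\delta_O^{2\gamma_O}+\eps\int_{\delta_O}^1r^{2\gamma_O-\nu_O-1}dr\Big).
\]
The terms belonging to $O$ are at most $C\lambda_{\gamma_O/\nu_O}(\eps^2)$ and $C\lambda_{2\gamma_O/\nu_O}(\eps)$, respectively.
\end{proof}

\section{Rates of convergence of the discrete period matrix}\label{sec:conv}

Section~\ref{sec:theorems} proves the convergence theorems for arbitrary discretizations. Section~\ref{sec:tri} studies discretizations whose black graph is a triangulation. These include the setting of \cite{BS16} for Delaunay triangulations, and they supply the examples of Chapter~\ref{sec:sharp}.

\subsection{The convergence theorems}\label{sec:theorems}

\begin{proposition}\label{prop:abstract}
Let $\Lambda$ be any discretization, and let $\alpha_1,\dots,\alpha_g$ be admissible forms with the periods of $\Omega_1,\dots,\Omega_g$. Put $\cE:=\max_k(\|\alpha_k-\Omega_k\|+[\alpha_k])$. Then
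\[
\|\omega_k-I\alpha_k\|+\|\omega_k-\Omega_k\|\le C\cE\qquad\text{and}\qquad\|\Pi-\Pi_\Sigma\|\le C\cE^2 .
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:approx} gives $\|I\alpha_k-\Omega_k\|\le6\cE$. The differential $\omega_k-I\alpha_k$ is discrete closed and its $a$-periods vanish. Its $(0,1)$-part is that of $\Omega_k-I\alpha_k$. So the first claim follows from Lemma~\ref{lem:half}.

By \eqref{eq:DRBI2}, $(\Pi-\Pi_\Sigma)_{jk}=\int\omega_j\wedge(\omega_k-I\alpha_k)$. Both $\omega_j\wedge\omega_k$ and $\omega_j\wedge\Omega_k$ vanish pointwise, so we may replace $\omega_k$ by $\Omega_k$ here. Hence
\[
(\Pi-\Pi_\Sigma)_{jk}=\int(\omega_j-\alpha_j)\wedge(\Omega_k-I\alpha_k)+\int\alpha_j\wedge(\Omega_k-\alpha_k)+\int\alpha_j\wedge(\alpha_k-I\alpha_k).
\]
The first integral is at most $C\cE^2$ in modulus by what we just proved. The second vanishes by \eqref{eq:RBI}. The third is at most $\frac43\cE^2$ in modulus by Proposition~\ref{prop:cons}.
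\end{proof}

\begin{theorem}\label{th:main}
There are constants $c,C>0$, depending only on $\Sigma$, its homology basis, and $\nu$, such that every $(\eps,\nu)$-graded discretization with $\eps\le c$ has the following properties.
\begin{enumerate}
\item[(i)] $\displaystyle\|\Pi-\Pi_\Sigma\|+\sum_k\|\omega_k-\Omega_k\|^2\le C\lambda_\vartheta(\eps^2)$.
\item[(ii)] If all $\varphi_Q$ lie in $[\phi,\pi-\phi]$, then $D(\Lambda)\le C\lambda_\vartheta(\eps^2)^{1/2}/\sin\phi$.
\item[(iii)] If $\Lambda$ is orthodiagonal, then $D(\Lambda)\le C\lambda_{2\vartheta}(\eps)$.
\end{enumerate}
In particular, $\|\Pi-\Pi_\Sigma\|\le C\eps^{2\gamma_\Sigma}$ for every discretization with $\eps=\max_Q\eps_Q\le c$. If $\nu_O<\gamma_O$ for all $O$, the bound in (i) is $C\eps^2$.
\end{theorem}

\begin{proof}
Take $\alpha_k$ as in Lemma~\ref{lem:majorant}. Then $\cE^2\le C\int\fm^2\le C\lambda_\vartheta(\eps^2)$, and Proposition~\ref{prop:abstract} gives (i).

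By (i) and \eqref{eq:blockerror}, it remains to estimate $\Pi^B-\Pi^W$; note that $\lambda_\vartheta(\eps^2)\le C\lambda_{2\vartheta}(\eps)$. Let $\cR$ be the operator that changes the sign of a discrete differential on all black diagonals and keeps its values on the white ones. Then $\cR\bar\omega_j$ is discrete closed, with $A_l^B=-\delta_{jl}$ and $A_l^W=\delta_{jl}$. So \eqref{eq:DRBI2} yields
\begin{equation}\label{eq:difference}
(\Pi^B-\Pi^W)_{jk}=2\int_\Sigma\cR\bar\omega_j\wedge(\omega_k-I\alpha_k).
\end{equation}
Decomposing unit vectors along the diagonals shows that $|\cR\bar\omega_j|\le C|\omega_j|/\sin\varphi_Q$ on $Q$. Since $\|\omega_j\|\le C$ and $\|\omega_k-I\alpha_k\|\le C\cE$, we obtain (ii).

On a face with orthogonal diagonals, choose the chart so that $d_B$ is real. Then $\cR\,d\bar z=-dz$. Hence $\cR\bar\omega_j$ is of type $(1,0)$ and has the same pointwise norm as $\omega_j$. Only the $(0,1)$-part of $\omega_k-I\alpha_k$ now contributes to \eqref{eq:difference}. By Lemmas~\ref{lem:approx} and~\ref{lem:majorant}, this part is bounded by $|I\alpha_k-\Omega_k|\le C\fm$. Therefore
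\[
|(\Pi^B-\Pi^W)_{jk}|\le C\int|\Omega_j|\,\fm+C\int|\omega_j-\Omega_j|\,\fm\le C\lambda_{2\vartheta}(\eps)+C\lambda_\vartheta(\eps^2),
\]
which proves (iii).
\end{proof}

\begin{remark}
Consider $h$-adapted discretizations with all $\varphi_Q\in[\phi,\pi-\phi]$. By Lemma~\ref{lem:adapted}, part (i) gives the order $\lambda_\vartheta(h^2)=o(h)$. If no $\gamma_O$ lies in $(1/2,1)$, as on a translation surface, then $\vartheta=1$ and the order is $h^2|\log h|$.
\end{remark}

Some of the $\eps_Q$ may be large, as long as their quadratic mean is small.

\begin{theorem}\label{th:mean}
Every discretization with $h+\bar\eps\le c$ satisfies
\[
\|\Pi-\Pi_\Sigma\|+\sum_k\|\omega_k-\Omega_k\|^2\le C(h^2+\bar\eps)^{\gamma_\Sigma}.
\]
\end{theorem}

\begin{proof}
Take all $\delta_O$ in \eqref{eq:alpha} equal to $\delta:=8h+\sqrt{\bar\eps}$. By Lemma~\ref{lem:dichotomy} and \eqref{eq:alphabounds}, $\alpha_k$ is admissible, $\|\alpha_k-\Omega_k\|\le C\delta^{\gamma_\Sigma}$, and $[\alpha_k]\le C\bar\eps\,\delta^{\gamma_\Sigma-2}\le C\delta^{\gamma_\Sigma}$. Now apply Proposition~\ref{prop:abstract}.
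\end{proof}

\subsection{Discretizations built on triangulations}\label{sec:tri}

Let $T$ be a triangulation of $\Sigma$ by flat triangles, and color its vertices black. Choose a white vertex $w_\Delta$ inside each triangle $\Delta$ and join it to the three corners. We obtain a discretization whose black diagonals are the edges of $T$, and we say that it is \emph{built on $T$}. If the angles of $T$ and the barycentric coordinates of all $w_\Delta$ are bounded from below, it is $\phi$-regular with $\phi$ depending only on these bounds.

We also regard the \emph{Delaunay--Voronoi quadrangulation} as built on $T$. It is defined if the two angles opposite to each edge of $T$ sum to less than $\pi$, and its vertex $w_\Delta$ is the circumcenter, which may lie outside $\Delta$. In both cases, unfolding the triangles $\Delta$ and $\Delta'$ to the left and right of $d_B$ gives $d_W=w_\Delta-w_{\Delta'}$.

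We view the counterclockwise oriented sides $e$ of $\Delta$ as complex numbers and denote their midpoints by $m_e$. Put
\[
\mu_\Delta:=\frac1{4i\area(\Delta)}\sum_e(w_\Delta-m_e)\frac{\bar e^2}e,\qquad s_\Delta:=\sum_e\frac{\bar e^2}e .
\]

\begin{lemma}\label{lem:mu}
The complex affine map $w_\Delta\mapsto\mu_\Delta$ sends the corner opposite to $e$ to $\bar e/e$. Consequently, it sends the circumcenter to $0$, and $|s_\Delta|=4\area(\Delta)/R_\Delta$, where $R_\Delta$ is the circumradius.
\end{lemma}

\begin{proof}
Let the sides be $e_1,e_2,e_3$, and let $w_\Delta$ be the corner opposite to $e_2$. The three differences $w_\Delta-m_e$ are $-e_1/2$, $(e_3-e_1)/2$, and $e_3/2$. Using $e_1+e_2+e_3=0$, the sum becomes
\[
\frac12\Big(\bar e_3^2-\bar e_1^2+(e_3-e_1)\frac{\bar e_2^2}{e_2}\Big)=i\,\frac{\bar e_2}{e_2}\,\im\big(\bar e_2(e_3-e_1)\big)=4i\area(\Delta)\frac{\bar e_2}{e_2}.
\]
The three numbers $\bar e/e$ are distinct and unimodular. So the map is a similarity taking the circumcircle to the unit circle.
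\end{proof}

Let $\mu$ equal $\mu_\Delta$ on $\Delta$. For square-integrable forms $\alpha=p\,dz+q\,d\bar z$ and $\beta=p'dz+q'd\bar z$, define
\[
\cB(\alpha,\beta):=\int_\Sigma\big(2pq'+2qp'+4\mu qq'\big).
\]
Since $\beta\wedge\alpha$ is $2i(pq'-qp')$ times the area form,
\begin{equation}\label{eq:B}
i\cB(\alpha,\beta)=\int_\Sigma\beta\wedge\alpha+4i\int_\Sigma q\,(p'+\mu q').
\end{equation}
Let $\cP$ be the space of closed forms that are constant on each triangle. These are the differentials of continuous, piecewise affine, multi-valued functions. As $\omega_k$ is discrete closed, there is a unique $\hat\omega_k\in\cP$ that agrees with $\omega_k$ on the black diagonals. Put
\[
\xi_k:=\hat\omega_k-\Omega_k .
\]
This closed form has vanishing $a$-periods, and $B_j(\xi_k)=(\Pi^B-\Pi_\Sigma)_{jk}$.

\begin{lemma}\label{lem:galerkin}
For all $\beta\in\cP$ we have $i\cB(\xi_k,\beta)=\sum_jA_j(\beta)\,(\Pi^W-\Pi_\Sigma)_{jk}$.
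\end{lemma}

\begin{proof}
On a triangle, $\sum_e(w_\Delta-m_e)e=0$ and $\sum_e(w_\Delta-m_e)\bar e=2i\area(\Delta)$. Expanding $\hat\omega_k(e)\beta(e)$ in $e$ and $\bar e$, and then collecting the two terms of each edge, we get
\[
i\cB(\hat\omega_k,\beta)=\sum_\Delta\sum_e(w_\Delta-m_e)\frac{\hat\omega_k(e)\beta(e)}e=\sum_Q\frac{d_W}{d_B}\,\omega_k(d_B)\beta(d_B)=\sum_Q\beta(d_B)\,\omega_k(d_W).
\]
By \eqref{eq:DRBI}, this equals $\sum_jA_j(\beta)\Pi^W_{jk}-B_k(\beta)$. By \eqref{eq:B} and \eqref{eq:RBI}, $i\cB(\Omega_k,\beta)$ equals the same expression with $\Pi_\Sigma$ in place of $\Pi^W$.
\end{proof}

For a Delaunay--Voronoi quadrangulation, the period matrix $\Pi_T$ of \cite{BS16} is $\Pi^{B,B}+\Pi^{W,B}$, the transpose of $\Pi^W$. So the next bound applies to $\|\Pi_T-\Pi_\Sigma\|$.

\begin{corollary}\label{cor:delaunay}
An $(\eps,\nu)$-graded Delaunay--Voronoi quadrangulation with $\eps\le c$ satisfies $D(\Lambda)\le C\lambda_\vartheta(\eps^2)$.
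\end{corollary}

\begin{proof}
Here $\mu=0$, so $\cB(\alpha,\bar\beta)$ is the $L^2$ scalar product $\langle\alpha,\beta\rangle$. Lemma~\ref{lem:galerkin} gives $i\langle\xi_k,\hat\omega_j\rangle=(\Pi^W-\Pi_\Sigma)_{jk}$, and \eqref{eq:B} gives $i\langle\xi_k,\Omega_j\rangle=(\Pi^B-\Pi_\Sigma)_{jk}$. Hence
\[
(\Pi^W-\Pi^B)_{jk}=i\langle\xi_k,\xi_j\rangle .
\]
Lemma~\ref{lem:galerkin} also shows that $\xi_k$ is orthogonal to all elements of $\cP$ with vanishing $a$-periods. Thus $\|\xi_k\|\le\|\beta-\Omega_k\|$, where $\beta\in\cP$ has the same integrals along the edges of $T$ as the form $\alpha_k$ of Lemma~\ref{lem:majorant}.

Let $Q$ be a face whose black diagonal is a side of $\Delta$. Then $R_\Delta\le h_Q$ and $\Delta\subset Q^*$. Repeat the proof of Lemma~\ref{lem:approx} with the two sides at the largest angle of $\Delta$ in place of the diagonals. By the law of sines, it gives $|\beta-\alpha_k|\le CR_\Delta M_Q(\alpha_k)\le C\fm$ on $\Delta$. So $\|\xi_k\|^2\le C\lambda_\vartheta(\eps^2)$, and we conclude with \eqref{eq:blockerror} and Theorem~\ref{th:main}(i).
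\end{proof}

\section{Optimality of the convergence theorems}\label{sec:sharp}

We show in Section~\ref{sec:rate} that the order in Theorem~\ref{th:main}(i) is attained. Section~\ref{sec:div} shows that a small value of $\bar\eps$ does not force convergence as $h\to0$. Section~\ref{sec:blocks} treats the exponent in Theorem~\ref{th:main}(ii).

\subsection{The rate for the discrete period matrix}\label{sec:rate}

Our tool is a discrete version of Rauch's variational formula, combined with Cauchy's inequality.

\begin{lemma}\label{lem:move}
Let $\Lambda$ be a discretization, and let $\cT$ be a tiling of $\Sigma$ by flat triangles with black corners and angles at least $\phi$. Suppose that the incenter $w_\Delta$ of each $\Delta\in\cT$ is a white vertex joined exactly to the three corners. Suppose also that $\Lambda$ remains a discretization whenever each $w_\Delta$ is displaced by at most half the inradius of $\Delta$. Let $\hat\omega_k$ be constant on each $\Delta$ and agree with $\omega_k$ on its sides. Then for each $k$, one of these displacements has a discrete period matrix $\Pi'$ with
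\[
|(\Pi'-\Pi_\Sigma)_{kk}|\ge\max\big\{|(\Pi-\Pi_\Sigma)_{kk}|,\ c_\phi\|\hat\omega_k^{0,1}\|^2\big\},
\]
where $c_\phi>0$ depends only on $\phi$.
\end{lemma}

\begin{proof}
Move $w_\Delta$ to $w_\Delta+\zeta v_\Delta$, where $|v_\Delta|$ is half the inradius and $|\zeta|\le1$. Each $\rho_Q(\zeta)$ is affine in $\zeta$. The values of $\omega_k^\zeta$ on the diagonals are the unique solution of a linear system whose coefficients are affine in the $\rho_Q$. So these values and $\Pi(\zeta)$ are holomorphic on the closed unit disk. The identity \eqref{eq:DRBI} is combinatorial. Applying it to $(\omega_k,\omega_k^\zeta)$ and to $(\omega_k^\zeta,\omega_k)$ and subtracting gives
\[
\Pi_{kk}(\zeta)-\Pi_{kk}(0)=\frac i2\sum_Q\big(\rho_Q(\zeta)-\rho_Q(0)\big)\,\omega_k(d_B)\,\omega_k^\zeta(d_B).
\]
Write $\hat\omega_k=p_\Delta dz+q_\Delta d\bar z$ on $\Delta$. Since the sides of $\Delta$ sum to zero,
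\[
\frac{d\Pi_{kk}}{d\zeta}(0)=\frac12\sum_\Delta v_\Delta\sum_e\frac{(p_\Delta e+q_\Delta\bar e)^2}e=\frac12\sum_\Delta v_\Delta s_\Delta q_\Delta^2 .
\]
Choose the arguments of the $v_\Delta$ so that all terms are nonnegative. By Lemma~\ref{lem:mu}, $|v_\Delta s_\Delta|/\area(\Delta)$ is twice the ratio of inradius to circumradius. So the derivative is at least $c_\phi\|\hat\omega_k^{0,1}\|^2$. Now take $\zeta$ on the unit circle such that $|(\Pi(\zeta)-\Pi_\Sigma)_{kk}|$ is maximal. The maximum principle and Cauchy's inequality give the two bounds.
\end{proof}

Fix a triangulation $T_1$ of $\Sigma$ in which each triangle has at most one corner in $S$. Its \emph{uniform subdivision} divides each triangle into $n^2$ congruent ones. In a triangle with a corner $O\in S$, the $j$-th row of vertices lies on the image of the opposite side under the homothety with center $O$ and ratio $j/n$. Following \cite{Ra78}, we change this ratio to $t_j=(j/n)^{1/\nu_O}$ and call the resulting triangulation $T_n$.

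All sides and heights of the triangles between rows $j-1$ and $j$ are comparable to $t_j/j=t_j^{1-\nu_O}/n$. In particular, the angles of $T_n$ are bounded from below independently of $n$.

\begin{lemma}\label{lem:bestapprox}
There is a $k$ such that for large $n$, every form $\beta$ that is constant on the triangles of $T_n$ satisfies $\|\beta-\Omega_k\|^2\ge c\lambda_\vartheta(n^{-2})$.
\end{lemma}

\begin{proof}
Choose $O$ with $\gamma_O/\nu_O=\vartheta$ and $k$ as in \eqref{eq:lower}, and write $F=F_{k,O}$. Let $K$ be a large constant, and consider the triangles $\Delta$ in the annulus $Kn^{-1/\nu_O}\le r_O\le1/K$. They satisfy $\diam\Delta\asymp r_O^{1-\nu_O}/n\le K^{-\nu_O}r_O$. For $z,z_0\in\Delta$, \eqref{eq:upper} gives
\[
|F'(z)-F'(z_0)-F''(z_0)(z-z_0)|\le CK^{-\nu_O}r_O^{\gamma_O-2}\diam\Delta .
\]
The distance in $L^2(\Delta)$ from $z$ to the constants is at least $c\diam(\Delta)\area(\Delta)^{1/2}$. For large $K$, \eqref{eq:lower} therefore yields
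\[
\int_\Delta|\beta-\Omega_k|^2\ge cn^{-2}\int_\Delta r_O^{2\gamma_O-2\nu_O-2}.
\]
Summing over the annulus gives the claim.
\end{proof}

\begin{theorem}\label{th:sharp}
For every $\Sigma$ and every $\nu$, there are $\phi>0$ and $\phi$-regular $(C/n,\nu)$-graded discretizations $\Lambda_n$ with maximal edge length $h\asymp1/n$ such that, for all large $n$,
\[
\|\Pi-\Pi_\Sigma\|\ge c\lambda_\vartheta(n^{-2}).
\]
For $\nu\equiv1$, this reads $\|\Pi-\Pi_\Sigma\|\ge ch^{2\gamma_\Sigma}$.
\end{theorem}

\begin{proof}
Build a discretization on $T_n$ using the incenters, and take $k$ from Lemma~\ref{lem:bestapprox}. By Lemma~\ref{lem:half},
\[
2\|\hat\omega_k^{0,1}\|^2=\|\hat\omega_k-\Omega_k\|^2\ge c\lambda_\vartheta(n^{-2}).
\]
Let $\Lambda_n$ be the displacement provided by Lemma~\ref{lem:move}. The barycentric coordinates of its white vertices are bounded from below, so it is $\phi$-regular. Each face lies in two adjacent triangles of $T_n$, so $\Lambda_n$ is $(C/n,\nu)$-graded.
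\end{proof}

\subsection{Divergence for nearly parallel diagonals}\label{sec:div}

\begin{theorem}\label{th:divergence}
For every $\Sigma$ and every $\eta>0$, there is a sequence of discretizations with $h\to0$ and $\bar\eps\le\eta$ such that $\liminf\|\Pi-\Pi_\Sigma\|>0$.
\end{theorem}

\begin{proof}
We insert thin faces along a segment $J$ so that they penalize second differences along $J$.

\emph{Step 1: the discretization.} Take a segment $J$ in the interior of a triangle of $T_1$ that is an edge of the $n_0$-th uniform subdivision. Let $n$ be a large multiple of $n_0$, and consider the $n$-th uniform subdivision. Near $J$ we use affine coordinates $(x,y)$ in which its vertices are the integer points with $x+y$ even, its edges have the directions $(2,0)$ and $(1,\pm1)$, and $J=[0,2l]\times\{0\}$ with $l\asymp n$. An isometric chart is given by $z=u(x+vy)$, where $u\asymp1/n$ and $v$ is a fixed nonreal number. We write $x$ for the point $(x,0)$.

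Triangulate the trapezoid with corners $0$, $(1,-1)$, $(2l-1,-1)$, $2l$ anew, using the vertical lines $x=1,3,\dots,2l-1$ and one diagonal in each of the resulting rectangles. This gives a tiling $\cT$ of $\Sigma$ by triangles of diameter $\asymp1/n$ with angles bounded from below. For each $j=1,\dots,2l-1$, the segment $[j-1,j+1]$ is a side of exactly one triangle $\Delta_j$. It lies above $J$ for odd $j$ and below $J$ for even $j$.

Color all corners of $\cT$ black. Color the incenters white and join each to the corners of its triangle. Color the half-integer points of $J$ white, so that $J$ consists of $4l$ edges. Let $\tau=Ln^{-3}$ with a constant $L$. In $\Delta_j$, add a white vertex and a black vertex
\[
w_j=\big(j+\tfrac34,\pm\tau\big),\qquad c_j=\big(j+\tfrac23,\pm\tfrac\tau2\big),
\]
where the sign is that of $y$ on $\Delta_j$. Join $w_j$ to $j-1$ and $j+1$, and join $c_j$ to $w_j$, $j-\frac12$, and $j+\frac12$.

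The point $c_j$ lies inside the triangle with corners $j-1$, $j+1$, $w_j$ and divides it into three quadrilaterals, which we call \emph{thin}. Every other face is a quadrilateral whose black diagonal is a side of one or two triangles of $\cT$, and it is contained in these triangles. We have obtained a discretization that satisfies the hypotheses of Lemma~\ref{lem:move} for large $n$.

There are $O(n)$ thin faces. Each has area $\asymp\tau n^{-2}$ and diameter at most $C/n$, hence $\sin\varphi_Q\ge c\tau$. All other faces have $\sin\varphi_Q\ge c$, also after the displacements of Lemma~\ref{lem:move}. Thus $\bar\eps^2\le C/L+C/n^2$. We fix $L$ so that $\bar\eps\le\eta$ for large $n$.

\emph{Step 2: the effect of the thin faces.} Choose $k$ as in \eqref{eq:lower} for some $O$. Let $f$ be the multi-valued primitive of $\omega_k$ on the black vertices, and put $D_j=f(j-1)-2f(j)+f(j+1)$. Write $\omega_k=p_-dz$, $p_0dz$, $p_+dz$ on the thin faces whose black diagonals join $c_j$ to $j-1$, $j$, $j+1$. Let $P$ be the largest of $|p_-|,|p_0|,|p_+|$. Evaluating $\omega_k$ on these diagonals, and using that it is discrete closed at $c_j$, we get
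\begin{align*}
D_j&=u\big(-\tfrac53p_-+\tfrac43p_0+\tfrac13p_+\big)+O(\tau uP),\\
0&=u\big(-\tfrac54p_-+p_0+\tfrac14p_+\big)+O(\tau uP).
\end{align*}
The two brackets are proportional, so $|D_j|\le C\tau uP$. If $E$ denotes the integral of $|\omega_k|^2$ over all thin faces, it follows that
\begin{equation}\label{eq:stiff}
\sum_j|D_j|^2\le C\tau E .
\end{equation}

\emph{Step 3: divergence.} We claim that the displaced discretizations given by Lemma~\ref{lem:move} have the required property. If not, then along a subsequence the undisplaced ones satisfy $\Pi_{kk}\to(\Pi_\Sigma)_{kk}$ and $\|\hat\omega_k^{0,1}\|\to0$. By the bilinear identities, the first limit implies
\begin{equation}\label{eq:energy}
\|\omega_k\|^2=2\im\Pi_{kk}\to2\im(\Pi_\Sigma)_{kk}=\|\Omega_k\|^2 .
\end{equation}
In particular, $E$ is bounded.

Cutting each $\Delta_j$ from the point $j$ to the opposite corner turns $\cT$ into a triangulation. Let $\tilde f$ be the piecewise affine interpolant of $f$ on it. By \eqref{eq:stiff}, $\|d\tilde f-\hat\omega_k\|^2\le C\sum_j|D_j|^2\to0$. Lemma~\ref{lem:half}, applied to $d\tilde f-\Omega_k$, now shows that $d\tilde f$ and $\hat\omega_k$ both converge to $\Omega_k$ in $L^2$.

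Let $Q$ be a face that is not thin, and let $\Delta$ have its black diagonal as a side. The forms $\omega_k$ and $\hat\omega_k$ agree on this side, and $\omega_k$ is of type $(1,0)$. Hence $|\omega_k-\hat\omega_k|=\sqrt2\,|\hat\omega_k^{0,1}|$ on $Q\cap\Delta$. So the $L^2$ norm of $\omega_k-\Omega_k$ outside the thin faces tends to zero. The total area of the thin faces tends to zero as well, so \eqref{eq:energy} forces $E\to0$.

On $J$, the function $\tilde f$ differs from an affine function by at most
\[
2l\sum_j|D_j|\le C(n^3\tau E)^{1/2}=C(LE)^{1/2}\to0 .
\]
By the Poincar\'e inequality and the trace theorem, $\tilde f$ converges in $L^2(J)$, up to additive constants, to a primitive $F$ of $\Omega_k$. Thus $F$ is affine on $J$. By analytic continuation, $F''=0$ in every isometric chart of $\Sigma\setminus S$. This contradicts \eqref{eq:lower}.
\end{proof}

\begin{remark}
Some faces in this construction have a straight angle. Since $\Pi$, $h$, and $\bar\eps$ depend continuously on the positions of the vertices, a small perturbation removes these angles.
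\end{remark}

\subsection{The rate for the blocks}\label{sec:blocks}

By \eqref{eq:B}, two kinds of functions are harmonic with respect to $\cB$: holomorphic functions, and solutions of $G_z+\mu G_{\bar z}=0$. The second kind depends on the positions of the white vertices. We choose these positions so that such a solution is strongly singular at a cone point.

\begin{theorem}\label{th:blocks}
Let $0<\gamma\le2/3$ and $\gamma<t<2\gamma$. There are a polyhedral torus $\Sigma$ with $\gamma_\Sigma=\gamma$, an angle $\phi>0$, and $\phi$-regular discretizations with $h\to0$ such that
\[
|\Pi^{B,W}-\Pi^{W,B}|\ge ch^t,\qquad|\Pi^B-\Pi_\Sigma|\ge ch^t,\qquad|\Pi^W-\Pi_\Sigma|\ge ch^t .
\]
\end{theorem}

For $t<1$ these errors are of larger order than \eqref{eq:old}. If moreover $\gamma>1/2$, then every discretization is $h$-adapted, so the linear rate for the blocks fails on adapted meshes too.

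\begin{proof}
In this proof, constants may depend on $t$.

\emph{Step 1: the surface.} Put $\kappa_0=2\gamma-t$, so that $0<\kappa_0<\gamma<t$. Choose a multiple $N$ of $6$ such that $\theta=2\pi/(\gamma N)$ satisfies $\theta<\pi/3$ and $\cos\theta>\kappa_0/t$. Glue $N$ isosceles triangles with legs of length one and apex angle $\theta$ around a common apex $O$. Divide the boundary into six equal arcs of $N/6$ sides, and identify opposite arcs as for a hexagon. The result is a torus $\Sigma$ with $\gamma_O=\gamma$. The other vertices have the angles $3(\pi-\theta)$ and $2(\pi-\theta)$. Their indices are at least $\gamma':=2\pi/(3\pi-3\theta)$, and $\gamma<\gamma'<1$.

Let $T_n$ be the uniform subdivision of these $N$ triangles. In each of the $N$ triangles we use the chart $z=re^{i\psi}$ with $r=r_O$ and $|\psi|\le\theta/2$. By Lemma~\ref{lem:mu}, as $w_\Delta$ ranges over the interior of a triangle $\Delta$ of $T_n$, the number $\mu_\Delta$ ranges over the open triangle $\mathcal M$ with corners $-1$ and $e^{\pm i\theta}$. By the choice of $\theta$, $\mathcal M$ contains the compact sector
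\[
\{se^{i\psi'}:0\le s\le\kappa_0/t,\ |\psi'|\le\theta\}.
\]

\emph{Step 2: the white vertices.} We drop the index $k=1$ and let $F$ be the multi-valued primitive of $\Omega$ that equals $F_{1,O}$ near $O$. Let $R>0$ be small and $K\ge4$. The constants below are independent of $K$ and $n$. For large $n$, choose a smooth function $\kappa(r)\in[0,\kappa_0]$ that vanishes outside $[K/n,R]$, equals $\kappa_0$ on $[2K/n,R/2]$, and satisfies $|r\kappa'(r)|\le C$. Put
\[
X(r)=\exp\int_r^R\kappa(s)\frac{ds}s,\qquad X_0=X(0)\ge\Big(\frac{Rn}{4K}\Big)^{\kappa_0}.
\]
Let $G=X(r)\bar F$ for $r\le R$ and $G=\bar F$ elsewhere. Then $dG$ is closed with $a$-period one. Differentiation shows that $G_z+\mu^*G_{\bar z}=0$, where
\[
\mu^*=\frac{\kappa}{2\,\overline{zF'/F}-\kappa}\cdot\frac{\bar z}z\quad\text{for }r\le R,\qquad\mu^*=0\quad\text{elsewhere}.
\]
The function $zF'/F$ is holomorphic in $z^\gamma$ and equals $\gamma$ at $O$. If it is replaced by $\gamma$, the values of $\mu^*$ lie in the sector of Step~1. So we can fix $R$ such that $\mu^*$ takes its values in a fixed compact subset of $\mathcal M$ and $|\nabla\mu^*|\le C/r$.

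Choose $w_\Delta$ such that $\mu_\Delta$ is the value of $\mu^*$ at the centroid of $\Delta$. The discretization built on $T_n$ with these white vertices is $\phi$-regular for a fixed $\phi$, and $h\asymp1/n$. Since $|\mu|\le1-c$,
\begin{equation}\label{eq:coercive}
|\cB(\alpha,\beta)|\le3\|\alpha\|\|\beta\|,\qquad\re\cB(\alpha,\bar\alpha)\ge c\|\alpha\|^2 .
\end{equation}

\emph{Step 3: the lower bound.} Let a subscript $n$ denote piecewise affine interpolation on $T_n$, and write $\xi=\hat\omega-\Omega=p\,dz+q\,d\bar z$. Lemma~\ref{lem:galerkin} and \eqref{eq:B} give
\[
i\cB(\xi,dG_n)=\Pi^W-\Pi_\Sigma,\qquad i\cB(\xi,dG)=\Pi^B-\Pi_\Sigma+4i\int_\Sigma q\,(\mu-\mu^*)G_{\bar z}.
\]
Write $G=X_0\bar F+H$, so that $H=0$ for $r\le K/n$. The form $d\bar F_n-d\bar F-\bar\xi$ lies in $\cP$ and has vanishing $a$-period. Hence $\cB(\xi,d\bar F_n-d\bar F)=\cB(\xi,\bar\xi)$ by Lemma~\ref{lem:galerkin}. Subtracting the two identities above and using \eqref{eq:coercive}, we find
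\begin{equation}\label{eq:gap}
|\Pi^W-\Pi^B|\ge\|\xi\|\Big(cX_0\|\xi\|-C\|dH_n-dH\|-C\|(\mu-\mu^*)dG\|\Big).
\end{equation}

Both $dH_n-dH$ and $(\mu-\mu^*)dG$ vanish for $r\le K/(2n)$. Away from the other singularities we have $|D^2H|\le CX_0r^{\gamma-2}$ and $|dG|\le CX_0r^{\gamma-1}$, so both forms are bounded by $CX_0n^{-1}r^{\gamma-2}$ there. Near another singularity $O'$ we have $\mu=\mu^*=0$ and $H=(1-X_0)\bar F$. By \eqref{eq:upper}, the triangles incident to $O'$ contribute at most $CX_0n^{-\gamma_{O'}}$ to $\|dH_n-dH\|$. On the other triangles near $O'$, we have $|dH_n-dH|\le CX_0n^{-1}r_{O'}^{\gamma_{O'}-2}$. Integration gives
\[
\|dH_n-dH\|+\|(\mu-\mu^*)dG\|\le CX_0\big(K^{\gamma-1}n^{-\gamma}+n^{-\gamma'}\big).
\]
The proof of Lemma~\ref{lem:bestapprox} with $\nu_O=1$ uses only the triangles near $O$, and it shows that $\|\xi\|\ge cn^{-\gamma}$. We now fix $K$ large. For all large $n$, \eqref{eq:gap} then yields
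\[
|\Pi^W-\Pi^B|\ge cX_0n^{-2\gamma}\ge c\Big(\frac R{4K}\Big)^{\kappa_0}n^{-t}.
\]
In genus one, $\Pi^{B,B}=\Pi^{W,W}$, so this is the first inequality of the theorem. The other two follow because $(\Pi^B+\Pi^W)/2-\Pi_\Sigma=O(h^{2\gamma})$ by Theorem~\ref{th:main}(i).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The error of the discrete period matrix is controlled by the numbers $h_Q/\sin\varphi_Q$ alone, whatever the interior angles and aspect ratios of the faces are. Theorems~\ref{th:main} and~\ref{th:sharp} determine its worst-case order on every polyhedral surface and for every grading. Theorems~\ref{th:mean} and~\ref{th:divergence} show how far the faces may degenerate in the quadratic mean. For computations, the discretizations built on the triangulations of Section~\ref{sec:rate} with $\nu_O<\gamma_O$ have $O(n^2)$ faces and error $O(n^{-2})$. When the diagonals are not orthogonal, the average $\Pi$ of the black and white periods can be more accurate than either of them by a power of $h$.

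Some questions remain open. In Theorem~\ref{th:blocks}, the surface and the angle $\phi$ depend on the exponent $t$. We have not determined the best order for the blocks when $\Sigma$ and $\phi$ are fixed, nor for graded meshes. Also, our estimates give convergence of the discrete holomorphic differentials in $L^2$. We do not know whether the discrete Abelian integrals converge uniformly under the hypotheses of Theorem~\ref{th:main}.

\end{document}
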